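\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Poly}{\mathcal P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof that true trees are dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bishop's theorem that every planar continuum is
a Hausdorff limit of true trees, and of critical sets of polynomials with
two critical values. The polynomials we use are Chebyshev polynomials
composed with powers of a polynomial whose lemniscate approximates the
continuum. No quasiconformal maps or potential theory are needed.
\end{abstract}

\maketitle

\section{Introduction}

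A Shabat polynomial is a polynomial $p$ with no more than two finite
critical values. When these lie in $\{-1,1\}$, the set
$T=p^{-1}([-1,1])$ is a tree, called a \emph{true tree}. Its vertices are
the points where $p=\pm1$, and the degree of a vertex is the local degree
of $p$ there. Such trees are the simplest of Grothendieck's
\emph{dessins d'enfants}; see \cite{SZ}. They are rigid: up to
similarity, there are only countably many. Which shapes can they
nevertheless approximate? Eremenko conjectured, and Bishop \cite{Bishop}
proved, that connectedness is the only restriction. Recall that two
compact sets are within $\epsilon$ in the Hausdorff metric if every point
of either set is within $\epsilon$ of the other set. The purpose of this
note is to give an elementary proof of Bishop's theorem.

\begin{thm}\label{main}
Let $K\subset\C$ be nonempty, compact and connected, and let
$\epsilon>0$. There is a polynomial $p$ whose critical values are exactly
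$\pm1$, such that both the tree $T=p^{-1}([-1,1])$ and the set of
critical points of $p$ are within $\epsilon$ of $K$ in the Hausdorff
metric.
\end{thm}

The proofs of this result that we know of all use quasiconformal maps.
In \cite{Bishop}, a tree drawn on a fine grid is decorated with many new
branches until its harmonic measure can be balanced by an explicit
quasiconformal map, which is then corrected using the measurable Riemann
mapping theorem. The result also follows from Bishop's quasiconformal
folding theorem \cite{Folding}. Ivrii, Lin, Rohde and Sygal
\cite[Appendix A]{ILRS} obtain it, with trivalent trees, from their work
on true trees converging to the developed deltoid.

Our approach is to write down $p$ in the form
\begin{equation}\label{formula}
p(z)=C_m\bigl(q(z)^n\bigr),
\end{equation}
where $C_m$ is the Chebyshev polynomial of degree $m$. For even $m$,
$C_m(z^n)$ is a Shabat polynomial. Its tree is a star with $2n$ spokes in
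the closed unit disk, and the vertices of this star can be made as dense
in the disk as we like. We choose $q$ so that the lemniscate
$\{|q|<1\}$ is connected and close to $K$. Connectedness puts all the
critical values of $q$ in the unit disk, so a small perturbation of $q$
moves them onto vertices of such a star. Then \eqref{formula} is a Shabat
polynomial, and its tree is trapped in $\{|q|\le 1\}$. Sections
\ref{basic}--\ref{tree} contain the whole proof. Apart from the basic
facts of complex analysis, it uses only Runge's theorem and the
Riemann--Hurwitz formula.

It is remarked in \cite{Bishop} that the trees built there have vertex
degrees at most $4$ and uniformly analytic edges. A small change in
\eqref{formula} gives these properties too, although it does not give the
trivalent trees of \cite{ILRS}. In Section \ref{geometry} we prove:

\begin{thm}\label{bounded}
Given $R>1$, the polynomial in Theorem \ref{main} can be chosen so that
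every vertex of $T$ has degree $1$, $2$ or $4$, and every edge of $T$ is
the image of $[-1,1]$ under a conformal map defined on $\{|z|<R\}$.
\end{thm}

The ingredients of the proof are old; what is new here, as far as we
know, is their combination. Reducing the number of critical values by
post-composition is Belyi's idea \cite{Belyi}, and compositions of Shabat
polynomials are studied by Adrianov and Zvonkin \cite{AZ}. Critical
values are well known to serve as local coordinates on polynomials with
simple critical points; see Beardon, Carne and Ng \cite{BCN}. Lemma
\ref{hilbert} is a form of Hilbert's lemniscate theorem \cite{Hilbert}
(see also \cite[\S5.5]{Ransford}), which we prove by the classical method
of interpolation at Fekete points, as in the work of Leja and Siciak
\cite{Siciak}. Lindsey and Younsi \cite{LY} used Fekete points and
Hilbert's theorem to approximate planar sets by Julia sets, without
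requiring two critical values. Finally, the grid tree in Lemma
\ref{exists} is taken from \cite{Bishop}, where it is also noted that the
stars belonging to $2z^n-1$ fill up the disk.

\section{Basic properties of critical values}\label{basic}

We write $\D$ for the open unit disk and $\Poly_d$ for the space of
polynomials of degree exactly $d$, with the topology given by the
coefficients.

The Chebyshev polynomial $C_m\in\Poly_m$ is defined by
$C_m(\cos\theta)=\cos m\theta$ for $\theta\in\C$. The cosine maps $\C$
onto $\C$, and $\cos\theta\in[-1,1]$ exactly when $\theta$ is real. Hence
$C_m^{-1}([-1,1])=[-1,1]$. Differentiating the definition shows that the
critical points of $C_m$ are the $m-1$ points
\[
x_k=\cos(k\pi/m),\qquad 0<k<m.
\]
They are simple, and $C_m(x_k)=(-1)^k$. As $m$ varies, these points make
up the set
\[
S=\{\cos \pi r : r\in\Q,\ 0<r<1\},
\]
which is dense in $(-1,1)$, contains $0$, and satisfies $S=-S$.

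\begin{lemma}\label{compose}
Suppose $f$ is a nonconstant polynomial with all its critical values in
$S$. There are arbitrarily large $m$ such that $p=C_m\circ f$ has
critical values exactly $\pm1$, every zero of $f$ is a critical point of
$p$, and $p^{-1}([-1,1])=f^{-1}([-1,1])$.
\end{lemma}

\begin{proof}
Taking a common denominator, choose $m\ge3$ so that $0$ and all the
critical values of $f$ are among $x_1,\dots,x_{m-1}$. Any multiple of $m$
will also do. Since $p'=(C_m'\circ f)\,f'$, the critical points of $p$
are exactly the solutions of $f(z)=x_k$, $0<k<m$. These include the zeros
of $f$. At such a solution $p(z)=(-1)^k$, and both signs occur because
$f$ is onto and $m\ge3$. The last claim follows from
$C_m^{-1}([-1,1])=[-1,1]$.
\end{proof}

The next lemma lets us move critical values independently of each other.

\begin{lemma}\label{move}
Suppose $d\ge2$ and $U\subset\Poly_d$ is open and nonempty. There is a
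nonempty open set $V\subset\C^{d-1}$ and a continuous map
$w\mapsto q_w$ from $V$ into $U$ such that $q_w$ has $d-1$ distinct
critical points, at which it takes the values $w_1,\dots,w_{d-1}$.
\end{lemma}

\begin{proof}
Pick $q\in U$. After subtracting $\lambda z$, where $\lambda$ is small
and is not a critical value of $q'$, we may assume that $q'$ has simple
zeros $c_1,\dots,c_{d-1}$. Let $h_j$ be the polynomial of degree $d-2$
that equals $1$ at $c_j$ and vanishes at the other $c_k$. For small
$t\in\C^{d-1}$ the polynomial $Q_t=q+\sum_j t_jh_j$ lies in $U$, and by
the implicit function theorem its critical points $c_k(t)$ are distinct
and holomorphic in $t$, with $c_k(0)=c_k$. The critical values
$v_k(t)=Q_t(c_k(t))$ satisfy
\[
\frac{\partial v_k}{\partial t_j}(0)
 =h_j(c_k)+q'(c_k)\frac{\partial c_k}{\partial t_j}(0)=h_j(c_k).
\]
Thus the derivative of $v=(v_1,\dots,v_{d-1})$ at $0$ is the identity,
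and $v$ has a local inverse $w\mapsto t(w)$ on a neighborhood $V$ of
$v(0)$. Set $q_w=Q_{t(w)}$.
\end{proof}

\section{The construction of the lemniscate}\label{lemniscate}

We will use Runge's theorem in the following form
\cite[Theorem 13.7]{Rudin}: if a compact set in $\C$ has connected
complement, then any function holomorphic near it is a uniform limit of
polynomials on it.

\begin{lemma}\label{hilbert}
Suppose $L\subset\C$ is an infinite compact set with connected
complement, and $\delta,B>0$. There is a polynomial $\omega$, with all
its zeros in $L$, such that $|\omega|\le1$ on $L$ and $|\omega|>B$ on
$X=\{z:\dist(z,L)\ge\delta\}$.
\end{lemma}

\begin{proof}
For each $a\in X$, Runge's theorem on $L\cup\{a\}$ gives a polynomial $P$
with $|P|\le1$ on $L$ and $|P(a)|>2$. Since $P$ is nonconstant, $|P|>2$
near $a$ and near $\infty$. As $X\cup\{\infty\}$ is compact, finitely
many such polynomials serve for all $a\in X$. Let $s$ be the largest of
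their degrees.

Given $k\ge1$, choose $z_0,\dots,z_{ks}\in L$ to maximize
$\prod_{i<j}|z_i-z_j|$. These points are distinct because $L$ is
infinite. Let $\omega$ be the constant multiple of $\prod_j(z-z_j)$, with
positive constant, for which $\max_L|\omega|=1$, and let
\[
\ell_j(z)=\prod_{i\ne j}\frac{z-z_i}{z_j-z_i}
         =\frac{\omega(z)}{(z-z_j)\,\omega'(z_j)}.
\]
Replacing $z_j$ by $z$ multiplies the maximized product by $|\ell_j(z)|$,
so $|\ell_j|\le1$ on $L$. Evaluating at a point of $L$ where
$|\omega|=1$, we get $1/|\omega'(z_j)|\le\diam L$. Now take $a\in X$ and
a corresponding $P$ of degree at most $s$. Lagrange interpolation of
$P^k$ gives
\[
2^k<|P(a)|^k=\Bigl|\sum_{j=0}^{ks}P(z_j)^k\,\ell_j(a)\Bigr|
   \le (ks+1)\,\frac{\diam L}{\delta}\,|\omega(a)|.
\]
So $|\omega|>B$ on $X$ once $k$ is large enough.
\end{proof}

From now on, fix $K$ and $\epsilon$ as in Theorem \ref{main}. We say that
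a polynomial $f$ of degree at least $2$ \emph{fits} $K$ if
\begin{enumerate}
\item[(a)] $|f(z)|>1$ whenever $\dist(z,K)\ge\epsilon$,
\item[(b)] every point of $K$ is at distance less than $\epsilon$ from a
zero of $f$,
\item[(c)] every critical value of $f$ lies in $\D$.
\end{enumerate}
These are open conditions in each $\Poly_d$. For (a), all polynomials
near $f$ have modulus greater than $1$ outside one fixed disk, and this
leaves only a compact set to check. For (b) and (c), use the compactness
of $K$ and the continuity of the zeros of $f$ and $f'$.

\begin{lemma}\label{exists}
Some polynomial fits $K$.
\end{lemma}

\begin{proof}
Let $\delta=\epsilon/3$, and consider the closed squares of a grid of
mesh $\delta$ that meet $K$. Since $K$ is connected, their sides form a
finite connected graph. Let $Z$ be its set of vertices and let $L$ be a
spanning tree. Then $\C\setminus L$ is connected, every point of $L$ is
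within $\sqrt2\,\delta$ of $K$, and every point of $K$ is within
$\sqrt2\,\delta$ of $Z$. Put
\[
A(z)=\prod_{v\in Z}(z-v),\qquad M=2\max_L|A|,\qquad q=A\omega/M,
\]
where $\omega$ comes from Lemma \ref{hilbert} with $B=M\delta^{-\#Z}$.
Then $q$ has degree $d\ge4$, all its zeros lie in $L$, and $|q|\le1/2$ on
$L$. It vanishes on $Z$, which gives (b). If $\dist(z,K)\ge\epsilon$,
then $\dist(z,L)\ge\delta$ and so $|q(z)|>\delta^{\#Z}B/M=1$. This gives
(a).

To prove (c), let $W=\{|q|<1\}$. By the minimum principle, each component
of $W$ contains a zero of $q$, and therefore meets $L$. But $L$ is a
connected subset of $W$, so $W$ is connected. By the maximum principle it
is simply connected. The map $q:W\to\D$ is proper of degree $d$, so the
Riemann--Hurwitz formula says that $1=d-N$, where $N$ is the number of
critical points in $W$, counted with multiplicity. Thus $W$ contains all
$d-1$ critical points of $q$.
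\end{proof}

\section{The construction of the tree}\label{tree}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{exists}, for some $d$ the polynomials in $\Poly_d$ that fit
$K$ form a nonempty open set $U$. Let $V$ and $q_w$ be given by Lemma
\ref{move}. By (c), $V\subset\D^{d-1}$.

Since $V$ is open, it contains a point $w$ whose coordinates are nonzero
and have arguments in $\pi\Q$. Fix $n\ge2$ so that every $w_j^n$ is real.
As $w_j$ moves slightly along its ray from the origin, $w_j^n$ sweeps out
an open subinterval of $(-1,1)$. Because $S$ is dense in $(-1,1)$, we may
therefore adjust the moduli of the $w_j$, staying in $V$, so that
\begin{equation}\label{inS}
w_j\ne0\quad\text{and}\quad w_j^n\in S,\qquad j=1,\dots,d-1.
\end{equation}

Let $f=(q_w)^n$. Its critical values are $0$ and the numbers $w_j^n$, so
they lie in $S$. It has the same zeros as $q_w$, and $|f|>1$ exactly
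where $|q_w|>1$, so $f$ fits $K$. By Lemma \ref{compose}, a suitable
$p=C_m\circ f$ has critical values exactly $\pm1$, and
\begin{equation}\label{sandwich}
\{f=0\}\ \subset\ \{p'=0\}\ \subset\ p^{-1}([-1,1])\ \subset\
\{|f|\le1\}.
\end{equation}
By (b), every point of $K$ is within $\epsilon$ of the first of these
sets. By (a), every point of the last is within $\epsilon$ of $K$. Hence
all four sets are within $\epsilon$ of $K$ in the Hausdorff metric.
\end{proof}

\section{Bounded geometry}\label{geometry}

The tree just constructed has vertices of degree at least $2n$ at the
zeros of $q_w$. To break these up, we replace $z^n$ by a rescaled
Chebyshev polynomial.

\begin{proof}[Proof of Theorem \ref{bounded}]
Keep $V$, $n$ and $w$ as in \eqref{inS}. Let $\eta>0$ tend to $0$ through
values for which $\lambda=2^{1-n}\eta^n$ belongs to $S$, and set
$g(z)=\lambda\,C_n(z/\eta)$. This polynomial is monic, with zeros and
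critical points in $[-\eta,\eta]$, so it tends to $z^n$. Its critical
points are simple and its critical values lie in
$\{\pm\lambda\}\subset S$. By continuity of roots, there are points
$u_j\to w_j$ with $g(u_j)=w_j^n$. When $\eta$ is small,
$u=(u_1,\dots,u_{d-1})$ lies in $V$, and $|u_j|>\eta$, so that
$g'(u_j)\neq0$.

Now let $f=g\circ q_u$. This tends to $(q_w)^n$ in $\Poly_{nd}$, so we
can fix $\eta$ small enough that $f$ also fits $K$. The critical values
of $f$ are among $\pm\lambda$ and the $w_j^n$, so they lie in $S$. For
any $m$ given by Lemma \ref{compose}, \eqref{sandwich} shows as before
that $p=C_m\circ f$ satisfies Theorem \ref{main}. Both $q_u$ and $g$ have
simple critical points, and no critical value of $q_u$ is a critical
point of $g$. So the local degrees of $f$ are $1$ or $2$. The same is
true of $C_m$, and hence the local degrees of $p$ are $1$, $2$ or $4$.

It remains to take $m$ large. The set $T=f^{-1}([-1,1])$ does not depend
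on $m$, and $f$ maps each edge into an interval $[x,x+\pi/m]$. If $f$ has
degree $D$ and leading coefficient $a$, the edge is therefore covered by
the $D$ closed disks of radius $(\pi/(m|a|))^{1/D}$ about the zeros of
$f-x$. Since edges are connected, their diameters tend to $0$ uniformly
as $m\to\infty$.

For each $b\in T$ there is a conformal map $\psi$ on a disk
$\{|\zeta|<2r\}$, with $\psi(0)=b$, such that $f(\psi(\zeta))$ equals
$f(b)+\zeta$ or $f(b)+\zeta^2$. Finitely many of the sets
$\psi(\{|\zeta|<r\})$ cover $T$, and for large $m$ each edge $e$ lies in
one of them. In the first case the arc $\psi^{-1}(e)$ lies on the real
axis. In the second it lies on the union of the real and imaginary axes,
and can contain $0$ only as an endpoint, since $b$ is then a vertex.
Either way it is a line segment, and the lengths of these segments tend
to $0$ uniformly as $m\to\infty$. Let $\alpha$ be a complex affine map
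taking $[-1,1]$ onto $\psi^{-1}(e)$. For large $m$, $\alpha$ maps
$\{|z|<R\}$ into $\{|\zeta|<2r\}$, and $\psi\circ\alpha$ is the required
conformal map.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ}
N.~Adrianov and A.~Zvonkin.
Composition of plane trees.
\emph{Acta Appl. Math.}, 52:239--245, 1998.

\bibitem{BCN}
A.F. Beardon, T.K. Carne and T.W. Ng.
The critical values of a polynomial.
\emph{Constr. Approx.}, 18(3):343--354, 2002.

\bibitem{Belyi}
G.V. Belyi.
On Galois extensions of a maximal cyclotomic field.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 43(2):267--276, 1979.

\bibitem{Bishop}
C.J. Bishop.
True trees are dense.
\emph{Invent. Math.}, 197(2):433--452, 2014. arXiv:2007.04062.

\bibitem{Folding}
C.J. Bishop.
Constructing entire functions by quasiconformal folding.
\emph{Acta Math.}, 214(1):1--60, 2015.

\bibitem{Hilbert}
D.~Hilbert.
\"Uber die Entwicklung einer beliebigen analytischen Funktion einer
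Variablen in eine unendliche nach ganzen rationalen Funktionen
fortschreitende Reihe.
\emph{G\"ottinger Nachrichten}, pages 63--70, 1897.

\bibitem{ILRS}
O.~Ivrii, P.~Lin, S.~Rohde and E.~Sygal.
Shapes of infinite conformally balanced trees.
arXiv:2310.20627, 2023.

\bibitem{LY}
K.A. Lindsey and M.~Younsi.
Fekete polynomials and shapes of Julia sets.
\emph{Trans. Amer. Math. Soc.}, 371:8489--8511, 2019. arXiv:1607.05055.

\bibitem{Ransford}
T.~Ransford.
\emph{Potential theory in the complex plane}.
Cambridge University Press, Cambridge, 1995.

\bibitem{Rudin}
W.~Rudin.
\emph{Real and complex analysis}.
McGraw-Hill, New York, third edition, 1987.

\bibitem{SZ}
G.~Shabat and A.~Zvonkin.
Plane trees and algebraic numbers.
In \emph{Jerusalem combinatorics '93}, volume 178 of
\emph{Contemp. Math.}, pages 233--275. Amer. Math. Soc., 1994.

\bibitem{Siciak}
J.~Siciak.
On some extremal functions and their applications in the theory of
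analytic functions of several complex variables.
\emph{Trans. Amer. Math. Soc.}, 105:322--357, 1962.

\end{thebibliography}

\end{document}
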